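\documentclass[aps,prl,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Threshold-free breaking of nonlinear Aharonov-Bohm cages by traveling pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no critical nonlinearity is needed to break Aharonov-Bohm caging in the diamond chain. For every sufficiently weak cubic nonlinearity $g$, the chain supports exact traveling pulses that hop from cage to cage forever. After each hop they differ from the compact localized state by an amount that can be exponentially small in $1/|g|$. As a consequence, a perturbation of that state with total norm $\epsilon\geq e^{-k/|g|}$ can carry nearly all of its power across $\epsilon^{-\nu}$ cages, for any $\nu<2$. Each hop takes a distance of order $|g|^{-1}\ln(1/\epsilon)$, and a speed limit valid at every nonlinearity shows that this is optimal up to a constant factor. We also obtain the stability spectrum of the compact state in closed form.
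\end{abstract}

\maketitle

{\it Introduction.} Half a flux quantum per plaquette flattens all bands of the diamond chain and confines linear waves to Aharonov-Bohm (AB) cages~\cite{cages,pairs}, as observed in waveguide arrays~\cite{mukherjee,kremer}. Interacting quantum particles escape in pairs, subject to a local sign symmetry~\cite{pairs,doucot}. Mean field interactions appear much less effective. Gligori\'c {\it et al.}~\cite{source} found numerically that a weakly perturbed compact localized state (CLS) keeps almost all of its power until the nonlinearity reaches a critical value, above which symmetry breaking between the legs releases it to nearby cells. Di Liberto {\it et al.}~\cite{diliberto} and Danieli {\it et al.}~\cite{danieli} showed that compactly supported fields remain compactly supported at any nonlinearity. More recently, simulations have revealed currents through chains filled by thermal reservoirs~\cite{iubini}, and a sharp stability criterion has been proved for compact states of a flat band at the edge of the spectrum~\cite{shi}. None of these works determines how far a small perturbation can move a caged beam.

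There are reasons to expect motion. Mobile flatband solitons have been seen numerically in the kagome lattice~\cite{vicencio}, and traveling waves with small tails are known in dispersive chains~\cite{iooss}. Closest to our mechanism is the single-band model of Colliander {\it et al.}~\cite{ckstt}, which has pair hopping and no linear dispersion. There, heteroclinic orbits join neighboring sites, finite chains of these orbits can be shadowed~\cite{ckstt,gk}, and traveling waves on a nonzero background have been computed on finite lattices~\cite{parker}. We borrow the idea of a heteroclinic chain from these works. It does not transfer directly to the AB cage, because the CLS also decays resonantly into the other two flat bands, at the same leading rate as it hops. Moreover, averaging over those bands is accurate only for a finite distance.

Here we construct exact traveling pulses of the full three-band equations on the infinite chain. They pass exponentially close to the CLS of every cage and exist at arbitrarily weak nonlinearity. Thus the leg symmetry breaking identified in Ref.~\cite{source} has no threshold, and it can transport the entire beam. We complement this with an upper bound on transport that holds for all finite power inputs. All results are analytical.

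{\it Model.} We use the equations of Ref.~\cite{source} at flux $\pi$,
\begin{align}
i\partial_z a_n&=-ib_n+b_{n-1}+c_n-ic_{n-1}-g|a_n|^2a_n,\nonumber\\
i\partial_z b_n&=ia_n+a_{n+1}-g|b_n|^2b_n,\label{model}\\
i\partial_z c_n&=a_n+ia_{n+1}-g|c_n|^2c_n,\nonumber
\end{align}
with power $P=\sum_n(|a_n|^2+|b_n|^2+|c_n|^2)$. As in Refs.~\cite{danieli,iubini}, we group the field into cages, here with a convenient gauge:
\begin{equation}
\psi_n=(v_n,h_n,u_n)=\frac{e^{i\pi n/4-igz}}{2}\left(\frac{b_{n-1}-ic_{n-1}}{\sqrt2},\,a_n,\,\frac{c_n-ib_n}{\sqrt2}\right).
\end{equation}
With a dot denoting the derivative in $t=gz$, Eq.~\eqref{model} becomes
\begin{equation}
\dot\psi_n=\left[g^{-1}\Omega-i+B_0(\psi_n)+B_-(\psi_{n-1})+B_+(\psi_{n+1})\right]\psi_n .\label{cage}
\end{equation}
For $\psi=(v,h,u)$ and $\psi'=(v',h',u')$, the real-linear operators in Eq.~\eqref{cage} are
\begin{align*}
\Omega\psi&=-i\sqrt2\,(h,\,u+v,\,h), & B_0(\psi')\psi&=i\,(2|v'|^2v,\,4|h'|^2h,\,2|u'|^2u),\\
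B_-(\psi')\psi&=(4i|u'|^2v+2u'^2\bar v,\,0,\,0), & B_+(\psi')\psi&=(0,\,0,\,4i|v'|^2u-2v'^2\bar u).
\end{align*}
The cage powers $N_n=|\psi_n|^2$ sum to $P/4$ and obey
\begin{equation}
\dot N_n=J_{n-1}-J_n,\qquad J_n=4\Real(u_n^2\bar v_{n+1}^2),\qquad |J_n|\le4N_nN_{n+1}.\label{current}
\end{equation}
An empty cage therefore stays empty~\cite{diliberto,danieli}. The CLS is the equilibrium with $\psi_0=\ee\equiv(-1,0,1)/\sqrt2$ and all other cages empty. It has unit amplitude on four waveguides, which fixes the scale of $g$.

We also use the coordinates $x=(u-v)/\sqrt2$, $s=(u+v)/\sqrt2$ and $h$, where $x$ is the amplitude of $\ee$. The unitary flow $e^{\varphi\Omega}$ has period $\pi$, fixes $x$, and maps $(s,h)$ to $(s\cos2\varphi-ih\sin2\varphi,\;h\cos2\varphi-is\sin2\varphi)$.

Equation~\eqref{cage} is invariant under a global phase and under a sign change of any one $\psi_n$. It is also reversible. Define $R\psi=-(\bar u,\bar h,\bar v)$, that is, $(x,s,h)\mapsto(\bar x,-\bar s,-\bar h)$. Then $R$ anticommutes with $\Omega$ and $i$, and $RB_j(\psi')=-B_{-j}(R\psi')R$ for $j=0,\pm$. Hence $e^{i\theta}R\psi_{m-n}(t_0-t)$ is a solution whenever $\psi_n(t)$ is. Finally, $\psi_n(z)\mapsto i^n(\bar v_n,-\bar h_n,\bar u_n)$ changes the sign of $g$, so we take $g>0$ in all proofs.

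{\it Linear stability of nonlinear CLS.} Linearizing Eq.~\eqref{cage} about the CLS decouples the cages, and only $n=0,\pm1$ can be unstable. After a constant phase rotation, a perturbation $w$ in one of these cages obeys
\[
i\partial_zw=(i\Omega+g)w-gE(2w+\bar w).
\]
Here $E$ projects on $u$ and $v$ for $n=0$, and on the component facing the CLS for $n=\pm1$. The squared frequencies $\omega^2$ are the eigenvalues of $(i\Omega+g-3gE)(i\Omega+g-gE)$. Apart from the phase mode $\omega=0$, they solve
\begin{align}
\omega^4-(g^2+8)\omega^2+8g^2+16&=0 &&(n=0),\label{own}\\
\omega^6-(2g^2+8)\omega^4+(g^4+4g^2+16)\omega^2-4g^2(g^2-1)&=0&&(n=\pm1).\label{nbr}
\end{align}
Equation~\eqref{own} has discriminant $g^2(g^2-16)$ in $\omega^2$, so the occupied cage is unstable exactly for $0<|g|<4$. Equation~\eqref{nbr} has a negative root $\omega^2$ exactly for $0<|g|<1$. Its discriminant is $16g^2(2g^8-44g^6+30g^4+261g^2+192)$, which is negative for $g_1<|g|<g_2$, with $g_1\approx1.83$ and $g_2\approx4.58$. The CLS thus has no growing mode if and only if $|g|\ge g_2$.

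In this normalization the critical value $g=1$ reported in Ref.~\cite{source} coincides with the point where the purely exponential instability of the neighbors {\it ends}. As $g\to0$, the hopping instability and the internal one both have growth rate $|g|/2$ to leading order.

{\it Propagation dynamics and symmetry breaking.} The hopping instability need not saturate at small amplitude. Our main result is that it can be followed indefinitely.

{\bf Theorem 1.} {\it Fix $0<\gamma<1/4$. There are constants $k,T_0,C>0$ with the following property. Let $T_0\le T\le k/|g|$, and put
\[
\delta=e^{-T/4},\qquad\rho=e^{-(1/2-\gamma)T}.
\]
Then Eq.~\eqref{model} has a bounded solution such that, for some real $\theta$ and all $n$ and $z$,
\begin{equation}
\psi_{n+1}(z+T/|g|)=e^{i\theta}\psi_n(z).\label{tw}
\end{equation}
At $z=0$ it satisfies $|\psi_0-\ee|\le C\rho$, $|\psi_{\pm1}|\le C\delta$, and $|\psi_n|\le C\rho$ for $|n|\ge2$. At every $z$, all but three adjacent cages have $|\psi_n|\le C\rho$.}

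For $T=k/|g|$ the distance from the CLS is exponentially small in $1/|g|$, while the velocity $g^2/k$ is only algebraically small. Halfway through each hop, the leg imbalance $\big||b_n|^2-|c_n|^2\big|$ of the central plaquette tends to $\sqrt2$ as $T\to\infty$ [see Eq.~\eqref{het}]. The symmetry breaking therefore stays of order one as $g\to0$.

The background of the pulse has infinite power, but it can be truncated.

{\bf Corollary.} {\it Fix $0<\nu<2$. There are $k,\epsilon_0>0$ such that, for $e^{-k/|g|}\le\epsilon\le\epsilon_0$, some finitely supported input $\psi(0)$ within $\ell^2$ distance $\epsilon$ of the CLS satisfies
\[
|\psi_j(jT/|g|)-e^{ij\theta}\ee|\le\epsilon\qquad\text{for all integers }0\le j\le\epsilon^{-\nu},
\]
where $T=4\ln(1/\epsilon)+O(1)$.}

A fraction $1-O(\epsilon)$ of the power thus visits each of these cages in turn. The first hop needs no tuning of the input.

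{\bf Proposition.} {\it Fix $M\ge1$. There are $k,\epsilon_0,p_0>0$ such that the following holds for $e^{-k/|g|}\le\epsilon\le\epsilon_0$. Add independent complex Gaussian noise of standard deviation $\epsilon$ to each component of the cages $|n|\le M$. With probability at least $p_0$, cage $1$ holds more than $99\%$ of the power at $|g|z=2\ln(1/\epsilon)+O(1)$.}

The escape distance diverges as $g\to0$, so simulations of fixed length will miss it at weak nonlinearity. The logarithm cannot be avoided.

{\bf Theorem 2.} {\it For any $g$ and any solution of finite power, the tail powers $S_n=\sum_{m\ge n}N_m$ satisfy}
\begin{equation}
\sum_{n:\,S_n(0)>0}\left|\ln\frac{S_n(z)}{S_n(0)}\right|\le P|gz|.\label{limit}
\end{equation}

{\it Proof.} By Eq.~\eqref{current}, $|\dot S_n|=|J_{n-1}|\le4N_{n-1}S_n$. Divide by $S_n$, integrate, and sum over $n$ using $4\sum_nN_n=P$. $\square$

If $S_1(0)\le\epsilon^2$ and $S_m(z)\ge1/2$, Eq.~\eqref{limit} gives $P|gz|\ge m\ln(1/2\epsilon^2)$. Since $P\approx4$, the pulse of the Corollary is within a factor $8+o(1)$ of the fastest possible. Also, $S_n(0)\to0$ for any finite power input, so a fixed amount of power can reach only $o(z)$ cages, or $O(\sqrt z)$ cages for exponential tails. Equation~\eqref{tw} is therefore impossible for a nonzero solution of finite power, and the background in Theorem 1 is necessary.

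We now prove Theorem 1. We build an exponentially accurate single hop, show that its linearization is solvable, and then attach the background. Constants $C$ and the symbols $O(\cdot)$ are uniform in $g$, $T$ and $n$.

{\it A single hop.} With only cages $0$ and $1$ occupied, $y=(\psi_0,\psi_1)$ obeys $\dot y=g^{-1}\Omega y+f(y)$, where $f=-iy+i\,\partial Q/\partial\bar y$ and
\[
Q=\sum_{j=0,1}\left(|v_j|^4+2|h_j|^4+|u_j|^4\right)+4|u_0|^2|v_1|^2+2\Imag(u_0^2\bar v_1^2).
\]
This system is reversed by $\mathcal Ry=(R\psi_1,R\psi_0)$. For a vector field $r$, let $r_\varphi(y)=e^{-\varphi\Omega}r(e^{\varphi\Omega}y)$ and define
\begin{equation}
\langle r\rangle=\frac1\pi\int_0^\pi r_\varphi\,d\varphi,\qquad \hat r=\frac1\pi\int_0^\pi\left(\varphi-\frac\pi2\right)r_\varphi\,d\varphi .\label{avg}
\end{equation}
Integration by parts gives $D\hat r(y)\,\Omega y-\Omega\hat r=r-\langle r\rangle$.

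On $\ker\Omega$, where $y=(x_0\ee,x_1\ee)$, $Q$ reduces to
\[
Q_0(x)=\tfrac12(|x_0|^2+|x_1|^2)^2+\tfrac12\Imag(x_0^2\bar x_1^2).
\]
On the unit sphere of this subspace, the flow of $\langle f\rangle$ is $\dot x_0=-x_1^2\bar x_0/2$, $\dot x_1=x_0^2\bar x_1/2$. It has the heteroclinic orbit
\begin{equation}
x_0=p(t)=(1+e^{t})^{-1/2},\qquad x_1=q(t)=(1+e^{-t})^{-1/2},\label{het}
\end{equation}
which is the analogue of the slider of Ref.~\cite{ckstt}.

{\bf Lemma 1.} {\it There is $k_0>0$ such that, for small $g$, there are a phase $\theta_0$ and a curve $Y=(Y_0,Y_1)$ with $Y(0)=e^{i\theta_0}\mathcal RY(0)$ and, for $0\le t\le1/g$,
\[
|\dot Y-g^{-1}\Omega Y-f(Y)|\le Ce^{-k_0/g},\qquad|\dot Y|\le C,\qquad|Y_0|\le Ce^{-t/2},\qquad|Y_1-\ee|\le Ce^{-t}.
\]
As $g\to0$, $\theta_0\to0$ and $Y-(p\ee,q\ee)\to0$ uniformly.}

{\it Proof.} We use Neishtadt's iterated averaging~\cite{neishtadt} and track the symmetries. Regard the fields as analytic on a large complex ball in the complexification of $\mathbb R^{12}$. Write the system as $g^{-1}\Omega+Z+r$ with $\langle Z\rangle=Z$, starting from $Z=0$, $r=f$. Let $\Phi_\sigma$ be the flow of $\hat r$. Pulling back by $\Phi_g$ replaces $Z$ by $Z+\langle r\rangle$, and $r$ by
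\[
r_+=(\Phi_g^*-1)(Z+r)-\frac1g\int_0^g(\Phi_\sigma^*-1)(r-\langle r\rangle)\,d\sigma .
\]
If the radius is reduced by $d\gg g\|r\|$, Cauchy estimates give $\|r_+\|\le Cg\|r\|(\|Z\|+\|r\|)/d$. One step with $d=1$ makes $r=O(g)$. Each further step with $d=Kg$ halves $r$, if the constant $K$ is large. After $\lfloor1/Kg\rfloor$ such steps we have $r=O(e^{-k_0/g})$, $Z=\langle f\rangle+O(g)$, and a total transformation $\Phi=\mathrm{id}+O(g)$. These bounds extend to derivatives on a smaller ball.

The field $f$ is tangent to spheres, vanishes at $(0,\ee)$, and commutes with the phase and sign symmetries. Equation~\eqref{avg} passes these properties to $\langle r\rangle$ and $\hat r$. Because the weight $\varphi-\pi/2$ is odd under $\varphi\mapsto\pi-\varphi$, the field $\hat r$ commutes with $\mathcal R$ when $r$ is reversible. By induction, $Z$ has all the listed properties of $f$, while $\Phi$ fixes $(0,\ee)$ and commutes with the symmetries and with $\mathcal R$.

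Since $Z$ commutes with $e^{\varphi\Omega}$, it preserves the unit sphere of $\ker\Omega$. Modulo the global phase this is a two-sphere, on which $x_0=0$ is a saddle with eigenvalues $\pm1/2+O(g)$. In the limit $g=0$ one branch of its stable manifold is Eq.~\eqref{het}, which crosses $|x_0|=|x_1|$ transversally. The crossing persists for small $g$, and we place $t=0$ there. Along this orbit $|x_0|\le Ce^{-(1/2-Cg)t}$.

The $x_1$ component of $Z$ is even in $x_0$ and vanishes when $x_0=0$, $|x_1|=1$. Hence $\dot x_1=O(|x_0|^2)$, and we may choose the global phase so that $x_1\to1$. Define $\theta_0$ by $x_0(0)=e^{i\theta_0}\bar x_1(0)$, and set $Y=\Phi(x_0\ee,x_1\ee)$. Its residual is $-D\Phi\,r$. By the sign symmetry $Y_0$ is odd and $Y_1$ is even in $x_0$, which gives the decay bounds. Convergence on bounded intervals, together with the uniform decay, gives the last statement. $\square$

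{\it Perturbations of the hop.} Consider a linear system $\dot w=[g^{-1}\Omega+\mathcal M(t)]w$ with $\mathcal M$ and $\dot{\mathcal M}$ bounded. By Eq.~\eqref{avg}, the substitution
\begin{equation}
w=(1+g\hat{\mathcal M})e^{t\Omega/g}\tilde w\qquad\text{gives}\qquad\dot{\tilde w}=[\langle\mathcal M\rangle+O(g)]\tilde w.\label{linavg}
\end{equation}
We compute $\langle\mathcal M\rangle$ for $\mathcal M=Df(p\ee,q\ee)$. Put $X=(p,q)$, $S=(s_0,-s_1)$ and $H=i(h_0,-h_1)$. The part of $Q$ quadratic in $S$ equals the quadratic part of $Q_0(X+S)$, and $h$ enters only at fourth order. Averaging removes terms linear in $S$, and replaces a quadratic form in $S$ by the mean of its values at $S$ and $H$. The averaged system thus splits into three blocks. The perturbation of $x$ obeys the following equation with $\mu=1$, while $S$ and $H$ each obey it with $\mu=1/2$:
\[
\dot W=-i(1-\mu)W+\mu\left[2iX(X\cdot\Real W)+\tfrac12\operatorname{diag}(-q^2,p^2)\bar W+pq\,W^\perp\right],\qquad W^\perp=(-W_1,W_0).
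\]
Write $W=(\alpha_1+i\beta_1)X+(\alpha_2+i\beta_2)X^\perp$ and $\tau=t/2$. Using $\dot X=pqX^\perp/2$, $pq=\frac12\sech\tau$ and $q^2-p^2=\tanh\tau$, we find
\begin{align}
\dot\alpha&=(1-\mu)\beta+\mu D\alpha+(\mu-\tfrac12)pq\,\alpha^\perp,\nonumber\\
\dot\beta&=\operatorname{diag}(3\mu-1,\mu-1)\alpha-\mu D\beta+(\mu-\tfrac12)pq\,\beta^\perp,\qquad
D=\frac14\begin{pmatrix}0&\sech\tau\\ \sech\tau&-2\tanh\tau\end{pmatrix}.\label{blocks}
\end{align}

As $t\to\infty$, the $\mu=1$ block has eigenvalues $0,0$ in cage $1$ and $\pm1/2$ in cage $0$. Each $\mu=1/2$ block has $\pm1/2$ in cage $1$ and $\pm i\sqrt3/4$ in cage $0$. The limiting unstable space $U_\infty$ is three-dimensional, with directions
\[
x_0\in i\mathbb R,\qquad s_1\in(1+i)\mathbb R,\qquad h_1\in(1-i)\mathbb R.
\]
It is invariant under $e^{\varphi\Omega}$, and $(\Imag x_0,\Real s_1,\Real h_1)$ are coordinates on it.

Let $A=g^{-1}\Omega-i+B_+(\ee)$ be the linearization in the cage to the left of a CLS. As in Eq.~\eqref{linavg}, $A$ is conjugate to an $O(g)$ perturbation of a matrix that is diagonal in a $g$-independent basis. That matrix has the simple eigenvalue $1/2$, and its other eigenvalues have nonpositive real part. The corresponding left eigenvector of $A$ is a real functional $\ell=\Imag x+O(g)$, and for $0\le\sigma\le1/g$,
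\begin{equation}
\|e^{\sigma A}\|\le Ce^{\sigma/2},\qquad\|e^{\sigma A}|_{\ker\ell}\|\le C.\label{semigroup}
\end{equation}

{\bf Lemma 2.} {\it For small $g$ and large $L\le1/g$, there is a linear map $(F,\xi)\mapsto w=(w_0,w_1)$ that solves
\[
\dot w=[g^{-1}\Omega+Df(Y)]w+F,\qquad w(0)=e^{i\theta_0}\mathcal Rw(0),\qquad\big(\ell(w_0),\Real s(w_1),\Real h(w_1)\big)\big|_{t=L}=\xi,
\]
with $\|w\|\le Ce^{\gamma L}(\|F\|+|\xi|)$ in the supremum norm on $[0,L]$.}

{\it Proof.} We first show that each block of Eq.~\eqref{blocks} has a solution that is fixed by $\mathcal R$ at $t=0$ and is not $O(e^{\gamma t})$. The symmetric data are $\alpha_2=\beta_1=0$ in the $x$ and $S$ blocks, and $\alpha_1=\beta_2=0$ in the $H$ block. For $\mu=1$, take $\alpha=0$ and $\beta=(-\tau,\cosh\tau)$.

For $\mu=1/2$, eliminating $\beta$ gives $\alpha''=[\operatorname{diag}(1,-1)+D^2+D']\alpha$, with primes denoting $d/d\tau$. Explicitly,
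\[
\alpha_1''=\left(1+\tfrac1{16}\sech^2\tau\right)\alpha_1-V\alpha_2,\qquad\alpha_2''=-\varpi^2\alpha_2-V\alpha_1,
\]
where $V=\frac38\sech\tau\tanh\tau$ and $\varpi^2=\frac34+\frac{11}{16}\sech^2\tau$. At $\tau=0$ take $\alpha_2=\alpha_2'=0$, with $(\alpha_1,\alpha_1')=(1,0)$ for $S$ and $(0,1)$ for $H$. These data are symmetric.

Suppose that the solution is $O(e^{\gamma t})$. Since $\varpi$ decreases, $(\alpha_2'^2+\varpi^2\alpha_2^2)^{1/2}$ grows at a rate of at most $V|\alpha_1|$. Therefore
\[
\sup|\alpha_2|\le\frac2{\sqrt3}\int_0^\infty V|\alpha_1|\,d\tau<\infty.
\]
It follows that $\alpha_1''-\alpha_1\to0$, and since $\alpha_1=o(e^\tau)$, that $\alpha_1\to0$. So $|\alpha_1|$ attains a maximum $m>0$, at which $\alpha_1\alpha_1''\le0$. Using $\int_0^\infty V\,d\tau=3/8$ and $\max V=3/16$, we obtain
\[
m\le\frac3{16}\sup|\alpha_2|\le\frac{3\sqrt3}{64}\,m,
\]
a contradiction.

We now use a standard fact~\cite{coppel}. If the matrix of a linear system on $[0,\infty)$ converges to a hyperbolic matrix, the system has an exponential dichotomy. Any complement of the bounded solutions can serve as its unstable space, and this space converges to the unstable space of the limit. Apply this to the averaged system for $e^{-\gamma t}\tilde w$, taking as the unstable space $U(t)$ the span of the three solutions just found.

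The Green function of the dichotomy solves the forced system on $[0,L]$ with $\tilde w(0)\in U(0)$, so the data are symmetric. Since $U(L)\to U_\infty$, adding a solution in $U(t)$ assigns any value $\xi$ to $(\Imag x_0,\Real s_1,\Real h_1)$ evaluated on $e^{L\Omega/g}\tilde w(L)$, uniformly in $L/g$. In the norm $\|w\|_\gamma=\sup e^{-\gamma t}|w|$ this gives
\[
\|\tilde w\|_\gamma\le C(\|F\|_\gamma+e^{-\gamma L}|\xi|),
\]
with $C$ independent of $L$. A prescribed violation of the symmetry at $t=0$ is accommodated by subtracting a fixed vector times $e^{-t}$. By Lemma 1 and Eq.~\eqref{linavg}, the equation and both boundary conditions of the lemma differ from this problem by operators that are $o(1)$ in these norms as $g\to0$. A Neumann series completes the proof. $\square$

{\it Construction of the traveling pulse.} Put $L=T/2$, so that $\delta=e^{-L/2}$ and $\rho=\delta^2e^{2\gamma L}$. Take $k=\min(1,k_0)$ and $T_0$ large. Then $g$ is small, $2L\le1/g$, and $e^{-k_0/g}\le\delta^3$. We look for a solution on $[0,L]$ with
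\begin{equation}
\psi_{1-n}(0)=R_0\psi_n(0),\qquad\psi_{2-n}(L)=R_1\psi_n(L),\qquad R_j=e^{i\theta_j}R,\label{bvp}
\end{equation}
for all $n$ and some $\theta_1$. Repeated reflection extends such a solution to all $t$, and
\[
\psi_{n+1}(t+2L)=R_1\psi_{1-n}(-t)=R_1R_0\psi_n(t).
\]
This is Eq.~\eqref{tw} with $\theta=\theta_1-\theta_0$. We set $\theta_1=2\arg x_1(L)$, so that the second condition for $n=1$ reads
\begin{equation}
\Real(\bar x_1s_1)=\Real(\bar x_1h_1)=0\quad\text{at }t=L.\label{self}
\end{equation}

{\it (i) A fixed point problem.} We temporarily multiply the coupling between cages $n$ and $n+1$ by a factor $\chi_n$. It equals $1$ for $|n|\le1$, and otherwise
\[
\chi_n=\rho/\max(\rho,N_n+N_{n+1}).
\]
Let $\mathcal K$ be the set of sequences of continuous functions on $[0,L]$ such that $w=(\psi_0,\psi_1)-Y$ has $\|w\|\le\rho$, while $\|\psi_2\|,\|\psi_{-1}\|\le L\delta$, and $\|\psi_n\|\le4^{|n|}$ for all other $n$. It is closed and convex in the product topology.

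Given $\psi\in\mathcal K$, define $\psi^+$ as follows. First, $(\psi_0^+,\psi_1^+)=Y+w^+$, where $w^+$ is given by Lemma 2 with
\begin{align*}
F&=f(Y+w)-f(Y)-Df(Y)w-[\dot Y-g^{-1}\Omega Y-f(Y)]+\big(B_-(\psi_{-1})\psi_0,\,B_+(\psi_2)\psi_1\big),\\
\xi&=\big(0,\;\Real[s(w_1)-\bar x_1s_1],\;\Real[h(w_1)-\bar x_1h_1]\big)\big|_{t=L}.
\end{align*}
Here $x_1,s_1,h_1$ are the components of $\psi_1$. Next, in the order $n=2,-1,3,-2,\dots$, solve the linear equation
\begin{equation}
\dot\psi_n^+=\left[g^{-1}\Omega-i+B_0(\psi_n)+\chi_{n-1}B_-(\psi_{n-1})+\chi_nB_+(\psi_{n+1})\right]\psi_n^+.\label{tail}
\end{equation}
Its data come from the preceding cage through Eq.~\eqref{bvp}: $\psi_2^+(L)=R_1\psi_0^+(L)$, then $\psi_{-1}^+(0)=R_0\psi_2^+(0)$, then $\psi_3^+(L)=R_1\psi^+_{-1}(L)$, and so on. The $\chi_n$ and $\theta_1$ are computed from $\psi$. A fixed point solves the cutoff equations, together with Eqs.~\eqref{bvp} and \eqref{self}.

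{\it (ii) The map preserves $\mathcal K$.} By Lemma 1, $\|F\|+|\xi|\le C(\rho^2+L^2\delta^2)$ and $\theta_1=O(\rho)$. Lemma 2 then gives $\|w^+\|\le Ce^{\gamma L}(\rho^2+L^2\delta^2)\le\rho$ for large $L$.

Cage $2$ is the only remaining cage that can be amplified strongly. The function $\zeta(\sigma)=R_1\psi_2^+(L-\sigma)$ satisfies
\[
\frac{d\zeta}{d\sigma}=[A+\mathcal E(\sigma)]\zeta,\qquad\|\mathcal E(\sigma)\|\le C(\rho+e^{\sigma-L}),\qquad\zeta(0)=Y_0(L)+w_0^+(L).
\]
On $[L,2L]$ we have $\dot Y_0=AY_0+O(\delta^3)$. Hence Eq.~\eqref{semigroup} gives
\[
e^{\sigma A}Y_0(L)=Y_0(L+\sigma)+O(\delta^3e^{\sigma/2})=O(\delta e^{-\sigma/2}),\qquad 0\le\sigma\le L.
\]
Moreover $\ell(w_0^+(L))=0$, so $e^{\sigma A}w_0^+(L)=O(\rho)$. Let $m(\sigma)=e^{-\sigma/2}|\zeta(\sigma)-e^{\sigma A}\zeta(0)|$. Duhamel's formula yields
\[
m(\sigma)\le C\int_0^\sigma(\rho+e^{\sigma'-L})\left[m(\sigma')+\delta e^{-\sigma'}+\rho e^{-\sigma'/2}\right]d\sigma'.
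\]
The first factor has a bounded integral, and the terms without $m$ contribute $O(\rho\delta+L\delta^3)=O(\rho\delta)$. Gronwall's inequality gives $m\le C\rho\delta$, and so
\begin{equation}
|\zeta(\sigma)|\le C(\delta e^{-\sigma/2}+\rho).\label{zeta}
\end{equation}
Thus $\|\psi_2^+\|\le C\delta\le L\delta$ and $|\psi_2^+(0)|\le C\rho$.

For the other cages, Eq.~\eqref{tail} implies
\begin{equation}
\left|\frac{d}{dt}\ln|\psi_n^+|\right|\le2\chi_{n-1}N_{n-1}+2\chi_nN_{n+1}.\label{loggrowth}
\end{equation}
For $n=-1$ the right side has a bounded integral, because $N_0\le C(e^{-t}+\rho^2)$. Hence $\|\psi_{-1}^+\|\le C\rho\le L\delta$. For $n\ge3$ and $n\le-2$ it is at most $4\rho$, so each of these cages changes the amplitude by a factor of at most $e^{4\rho L}\le2$. This gives $\|\psi_n^+\|\le4^{|n|}$.

Each $\psi_n^+$ depends continuously on finitely many components of $\psi$. At fixed $g$ and $n$, its derivative is bounded uniformly on $\mathcal K$. The map is therefore continuous with relatively compact image, and the Schauder-Tychonoff theorem provides a fixed point.

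{\it (iii) The background stays small.} The bound $4^{|n|}$ can be improved by conservation of power. The cutoff factors are real, so the fixed point obeys Eq.~\eqref{current} with currents $\chi_nJ_n$. Let $I_n=\int_0^L\chi_nJ_n\,dt$. By Eq.~\eqref{bvp},
\[
N_{n+1}(L)=N_{1-n}(L)=N_n(0)+I_{-n}-I_{1-n}=N_n(L)-I_{n-1}+I_n+I_{-n}-I_{1-n}.
\]
The quantity
\[
\Pi=N_n(L)-I_{n-1}-I_{1-n}
\]
is thus independent of $n$. For $n\ge3$ the cutoff gives $|\chi_{n-1}J_{n-1}|\le4\rho N_n$ and $|\chi_{1-n}J_{1-n}|\le4\rho N_{2-n}$. By Eqs.~\eqref{loggrowth} and \eqref{bvp}, both $N_n(t)$ and $N_{2-n}(t)$ are at most $CN_n(L)$. Therefore $\Pi=N_n(L)[1+O(\rho L)]$, uniformly in $n\ge3$.

Since $N_3(L)=N_{-1}(L)\le C\rho^2$, we conclude that $N_n(t)\le C\rho^2$ for every $n\notin\{0,1,2\}$. Also $N_2\le C\delta^2\ll\rho$. All the $\chi_n$ consequently equal one, and the fixed point solves Eq.~\eqref{cage} exactly. At $t=L$ we have $|\psi_1-\ee|\le C\rho$ and $|\psi_0|=|\psi_2|\le C\delta$. Moving the origin to $n=1$, $t=L$ proves Theorem 1. $\square$

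{\it Finite power and random inputs.} To prove the Corollary, choose $\gamma$ with $\nu+8\gamma<2$ and let $m=\lfloor\epsilon^{-\nu}\rfloor$. Take the pulse of Theorem 1 at $z=0$ and empty all cages with $|n|>M$, where $M=\lceil(C_1+2)mT\rceil$ and $C_1$ is fixed below. Since $\rho=\delta^{2-4\gamma}$, the distance of this input from the CLS is
\[
O(\delta+\rho\sqrt M)=O(\delta)\qquad\text{when }m\le\delta^{-\nu}.
\]
It is at most $\epsilon$ if $\delta$ is a small constant multiple of $\epsilon$, which fixes $T=4\ln(1/\epsilon)+O(1)$.

Both the pulse and the truncated solution have $|\psi_n|\le2$, the latter by conservation of power. The term $g^{-1}\Omega$ preserves norms, so the distances $d_n$ between the two solutions in cage $n$ obey $\dot d_n\le C(d_{n-1}+d_n+d_{n+1})$. Hence
\[
\sup_ne^{-|n|}d_n(t)\le e^{C_1t-M}
\]
for an absolute constant $C_1$. For $0\le j\le m$ this gives $d_j(jT)\le e^{-T}$, and the Corollary follows from Eq.~\eqref{tw}. $\square$

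For the Proposition, extend $Y$ by $Y(-t)=e^{i\theta_0}\mathcal RY(t)$. Choose the global phase so that $Y$ approaches the CLS of cage $0$ at negative $t$. Take $k=\frac12\min(1,k_0)$ and $t_0=2\ln(1/\epsilon)$. By Lemma 1, $Y(-t_0)$ lies within $C\epsilon$ of the CLS. For any fixed $\kappa>0$, the noisy input therefore lies within $\kappa\epsilon$ of $Y(-t_0)$ with probability at least some $p_0(\kappa,M)>0$.

Start that solution at $t=-t_0$, and fix $t_1$ with $q(t_1)^2>0.995$. On $[-t_0,t_1]$, the difference $d=\psi-Y$ obeys
\[
\dot d=A_*d+O(e^{t/2}+|d|)\,d+O(\epsilon^2),
\]
where $A_*$ is the linearization at the CLS. Equation~\eqref{linavg} and the limiting eigenvalues of Eq.~\eqref{blocks} give $\|e^{\sigma A_*}\|\le Ce^{\sigma/2}$ for $0\le\sigma\le2/g$. As long as $|d|\le e^{t/2}$, Gronwall's inequality yields $|d(t)|\le C(\kappa+\epsilon)e^{t/2}$, with $C$ depending on $t_1$. For small $\kappa$ and $\epsilon_0$ this bound persists up to $t_1$, where cage $1$ then holds more than $99\%$ of the power. $\square$

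{\it Conclusion.} Nonlinear AB caging is exact for compactly supported fields, but weak nonlinearity does not make it robust. Seeds that are exponentially small in $1/|g|$ suffice to turn the CLS into a pulse that moves ballistically for all $z$, although every linear group velocity vanishes. With finite power, such seeds move the beam over exponentially many cages at a speed of the optimal order. What depends on the strength of a weak nonlinearity is the distance $|g|^{-1}\ln(1/\epsilon)$ needed for a hop.

The existence results concern flux exactly $\pi$ and sufficiently small $|g|$, and we have not computed the constants. Repeated hopping uses a prepared background, and we make no claim that the pulses are stable. It remains open whether the family extends to all $|g|<1$, and whether long-range transport survives for seeds smaller than $e^{-k/|g|}$ at fixed $g$.

\end{document}
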